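\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Tr{\mathop{\rm Tr}}
\def\tr{\mathop{\rm tr}}
\begin{document}
\title{On the ultimate critical current of granular superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We count the current-carrying metastable states of a strongly frustrated
Josephson network in mean field theory. Near the glass transition we find in
closed form the largest current that {\it any} state can carry. It is more
than four times the critical current known from the numerical solution of the
slow cooling equations. We also obtain the number of states as a function of
their current and penetration depth, a bound on the current that holds at all
temperatures and for every history, and an analytic bound on the critical
field.
\end{abstract}
\maketitle

The critical current of a disordered superconductor can be defined in two
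ways. One may prepare a particular state, load it, and record the current at
which it gives way. Or one may ask for the current above which the sample has
no static state at all. The first quantity depends on the history. The second
is a property of the material and limits every experiment of the first kind.
For a granular superconductor in a strong magnetic field only the first has,
to our knowledge, been calculated. The aim of this paper is to calculate the
second, and to find which features of the diamagnetic response are independent
of the preparation of the glass.

The existing theory is due to Feigelman and Ioffe \cite{FI}, who extended the
slow cooling equations of Ref.~\cite{vinokur} to a varying vector potential.
For cooling in a fixed field followed by an isothermal ramp they obtained a
stiffness proportional to $\tau^3$, where $\tau=(T_g-T)/T$ (as in vector spin
glasses \cite{SKZ}), and a critical current proportional to $\tau^4$. The
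coefficient of the latter was read off at the point where their numerical
solution became unstable. A different approach was proposed for elastic
manifolds by Fyodorov, Le Doussal, Rosso and Texier \cite{FLRT}, who bounded
the depinning force by the force at which the {\em mean} number of equilibria
becomes exponentially small. Fyodorov and Le Doussal \cite{FLD} evaluated this
bound in mean field theory and left open whether it is attained. We apply
their idea to the solutions of the Thouless-Anderson-Palmer (TAP) equations
\cite{TAP}, which were counted on average, without regard to currents, by Bray
and Moore \cite{BM} and by Yeo and Moore \cite{YM}. We then show that for the
Josephson network near $T_g$ the bound is attained. For this we calculate the
second moment of the number of states, the method used by Subag \cite{subag}
for the spherical model.

As in Ref.~\cite{FI}, we take the range $\xi_0$ of the couplings to be much
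larger than the distance between granules and much smaller than the
penetration depth. A region over which the order parameter is uniform is then
treated as an infinite range network of $N\to\infty$ granules. We make the
usual assumptions of mean field spin glass theory: large-$N$ integrals are
given by their saddle points, and the logarithms of determinants and of the
number of states are self-averaging.

The physical picture is simple. The stable states are determined by the
couplings, while their currents are determined by the derivatives of the
couplings with respect to the vector potential. In a strong background field
these two sets of random numbers are independent. The current of each state is
therefore a Gaussian variable, of variance $q^2/N$, where $q\approx\tau$ is
the Edwards-Anderson order parameter. If there are $e^{N\Sigma}$ states and
their currents are not too strongly correlated, the largest current is
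$q\sqrt{2\Sigma}$, as in the random energy model \cite{derrida}. Since
$\Sigma\sim\tau^6$, this is of order $\tau^4$. The difficulty is that the
states do overlap, and that the most numerous ones are not true minima
\cite{YM}.

We describe the granules by $S_i=e^{i\phi_i}$, with the energy
$-\sum_{i\neq j}J_{ij}S_i^*S_j$. The phases of $J_{ij}=J_{ji}^*$ are
randomized by the background field. A change $\Delta A$ of the vector
potential along the direction ${\bf e}$ multiplies $J_{ij}$ by
$e^{ia\ell_{ij}}$, where $a=2\pi\xi_0\Delta A/\Phi_0$,
$\ell_{ij}={\bf e}\cdot{\bf r}_{ij}/\xi_0$ and $\overline{\ell^2}=1$. Because
$\ell_{ij}$ takes both signs with equal probability, the matrix
$K_{ij}=\partial_aJ_{ij}=i\ell_{ij}J_{ij}$ is uncorrelated with $J$ and has
the same variance. Only second moments matter at large coordination number, so
$J$ and $K$ are independent Gaussian Hermitian matrices. In units where $T_g=1$
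their elements have variance $1/N$, and $\beta=1/T=1+\tau$.

The TAP free energy of a state with $m_i$ the thermal average of $S_i$ is
\[
F=-m^\dagger Jm-T\sum_is(|m_i|)-\frac{\beta N}{2}(1-q)^2,\qquad
q=\langle|m|^2\rangle .
\]
Here $s$ is the entropy of one granule and angular brackets denote averages
over sites. The stationary points obey
\beq
(Jm)_i=u_i+\chi m_i,\qquad
m_i=\frac{u_i}{|u_i|}\frac{I_1(2\beta|u_i|)}{I_0(2\beta|u_i|)}
=\beta u_i\left(1-\tfrac12\beta^2|u_i|^2+\dots\right),
\label{tap}
\eeq
where $\chi=\beta(1-q)$. The local susceptibility
$\hat\chi=\partial m/\partial u$ is a real $2\times2$ matrix with eigenvalues
$\chi_\parallel=d|m|/d|u|$ and $\chi_\perp=|m|/|u|$. Both lie between $0$ and
$\beta$, and their mean is $\beta(1-|m|^2)$. We introduce
\beq
x=1-\tfrac12\langle\chi_\parallel^2+\chi_\perp^2\rangle,\qquad
\Delta=\langle m^*u\rangle/q-\chi .
\label{xD}
\eeq
A metastable state is a minimum of $F$ that satisfies Plefka's condition
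$x\geq0$ \cite{plefka}. Its reduced current and stiffness are
$f=N^{-1}\partial_aF=-m^\dagger Km/N$ and $\rho=df/da$. With $n$ granules per
unit volume, the current density and the penetration depth are
\[
j=-j_0f,\qquad j_0=\frac{2\pi c\,\xi_0nT_g}{\Phi_0},\qquad
\lambda=\frac{\Phi_0}{4\pi\xi_0\sqrt{\pi nT_g\rho}} .
\]

We shall show that, to leading order in $\tau$, the largest current carried by
a metastable state is
\beq
j_{\max}=\frac{1}{\sqrt6}\,\frac{2\pi c\,\xi_0nT_g}{\Phi_0}\,\tau^4 .
\label{jmax}
\eeq
More precisely, the states are labelled by $p=x/\tau^2$, which ranges from $0$
to $1/2$. The number of states with given $p$ and $f$ is $e^{N\Sigma(p,f)}$,
with
\beq
\Sigma(p,f)=\frac{\tau^6}{12}(1+p)^2(1-2p)-\frac{f^2}{2\tau^2},\qquad
\rho=(1+p)\,\tau^3 ,
\label{main}
\eeq
and there are none where this expression is negative. Here $\rho$ refers to
all but an exponentially small fraction of these states, at fixed $p>0$.
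At {\em any} temperature, a class of states with mean number $e^{N\Sigma}$ and
parameters $q$, $\Delta$ has zero-current stiffness $\rho_0$ and currents $f$
that satisfy
\beq
\rho_0=q\Delta\geq0,\qquad f^2\leq2q^2\Sigma\leq\rho_0^2 .
\label{allT}
\eeq
Finally, the field variation that a solution of the slow cooling equations can
screen is limited by
\beq
H_c\leq\sqrt{8/5}\,\sqrt{\pi nT_g}\;\tau^{5/2}.
\label{Hc}
\eeq

In place of $1/\sqrt6=0.408$ in (\ref{jmax}), Ref.~\cite{FI} has
$\gamma=0.065$, and in place of $\sqrt{8/5}$ in (\ref{Hc}) it has
$\upsilon=0.26$. Its Eq.~(2) expands the phase factor of a bond as
$1-(\delta\alpha)^2$, whereas the cosine gives $1-(\delta\alpha)^2/2$.
Restoring the factor $1/2$ leaves its penetration depth $\lambda_g$ unchanged
and gives $\gamma=0.092$, $\upsilon=0.37$. Thus $j_{\max}$ exceeds the known
critical current by a factor $4.4$, or $6.3$ relative to the printed value.

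To derive these results we first write down the mean number of single states
and of pairs of states. We then find their currents, stability and stiffness
at arbitrary temperature, evaluate both moments near $T_g$, and at the end
return to the slow cooling equations.

Consider $k=1$ or $2$ solutions of (\ref{tap}) with the same $q$. Collect their
fields on a site into a row $u=(u^1,\dots,u^k)$, whose distribution over sites
is $P(u)$. Define the $k\times k$ matrices
$Q_{ab}=\langle m^{a*}m^b\rangle$, $A_{ab}=\langle m^{a*}u^b\rangle$,
$U_{ab}=\langle u^{a*}u^b\rangle$ and $\Delta=Q^{-1}A-\chi$. The matrix $A$ is
Hermitian because $J$ is. By the Kac-Rice formula, the mean number of
solutions is the integral over all $m^a_i$ of the probability density that
(\ref{tap}) holds, multiplied by the determinants of the Hessians. Splitting
the Gaussian vectors $Jm^a$ into components inside and outside the span of the
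$m^a$, we find the density
\[
(\pi^k\det Q)^{-N}\exp\left\{-N\Tr Q^{-1}(U+2\chi A+\chi^2Q)
+\tfrac N2\Tr(2\chi+\Delta)^2\right\}.
\]
One half of the Hessian of $F$ is the real $2N\times2N$ matrix
\[
M=\hat\chi^{-1}+\chi-J-\frac{2\beta}{N}\,m\otimes m .
\]
The last term, and the conditioning of $J$ on (\ref{tap}), are perturbations
of finite rank and do not affect the continuous spectrum. The local Green
function is $(\hat\chi^{-1}+\chi-g)^{-1}$, where $g$ is its own mean
eigenvalue. For $x\geq0$ the physical root is $g=\chi$, and for $x>0$ the band
is strictly positive \cite{plefka,YM}. Hence, apart from the zero mode of the
global phase,
$\ln|\det M|=N[\chi^2-\langle\ln\chi_\parallel\chi_\perp\rangle]$. The
logarithm cancels the Jacobian of the change of variables from $m$ to $u$. The
explicit powers of $\chi$ cancel as well, and the mean number of $k$-tuples
with distribution $P$ is $e^{NS_k}$, where
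\beq
S_k=\tfrac12\Tr\Delta^2-I[P],\qquad I[P]=\int P\ln(P/P_Q)\geq0 .
\label{Sk}
\eeq
Here $P_Q$ is the complex Gaussian distribution with covariance $Q$. We write
$\Sigma$ for $S_1$. At fixed $q$ its maximum $\Sigma(q)$ is reached for
\beq
P(u)\propto\exp\left[(\Delta|m||u|-|u|^2)/q+\Lambda|m|^2\right],
\label{P}
\eeq
with a Lagrange multiplier $\Lambda$ that fixes $\langle|m|^2\rangle=q$. This
reproduces the mean number of solutions of the $XY$ spin glass \cite{YM}.

The currents are now easily included, since $K$ does not enter (\ref{tap}).
For given states they are Gaussian, with
\beq
\overline{f_af_b}=|Q_{ab}|^2/N .
\label{ff}
\eeq
The mean number of states with current $f$ is therefore
$\exp N(\Sigma-f^2/2q^2)$. When this is exponentially small, a typical sample
has no such state. Together with $\Sigma\leq\Delta^2/2$, which follows from
(\ref{Sk}), this gives $f^2\leq2q^2\Sigma\leq q^2\Delta^2$.

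Next we determine which solutions are minima. For $x>0$ the form $M$ is
positive on vectors orthogonal to $m$ and $im$, where the conditioning does not
act. The vector $im$ is the exact zero mode. Along the remaining direction,
(\ref{tap}) gives $Mm=w-2\beta qm$ with $w_i=m_i/\chi_{\parallel,i}-u_i$. Let
$\mu$ be the minimum of $\delta\cdot M\delta/N$ over vectors $\delta$ that
differ from $m$ by an orthogonal vector. The unconditioned part of $J$ is
independent of $w$ and $m$, so in this minimization the Green function reduces
to its local part $\hat\chi$. Writing $m$, $u$, $w$ for the moduli in the rest
of this paragraph, we get
\begin{align*}
\mu&=\langle mw\rangle-2\beta q^2-\min_c\langle\chi_\parallel(w-cm)^2\rangle\\
&=\langle mu\rangle-\langle\chi_\parallel u^2\rangle
+\frac{(q-\langle\chi_\parallel mu\rangle)^2}{\langle\chi_\parallel m^2\rangle}
-2\beta q^2 .
\end{align*}
For the distribution (\ref{P}) the integrals of the divergences of the plane
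vector fields $P{\bf m}$ and $P{\bf u}$ vanish, which means that
\begin{align*}
2\Lambda\langle\chi_\parallel m^2\rangle
&=(\Delta/q)\,(q-\langle\chi_\parallel mu\rangle),\\
2\langle u^2\rangle/q-2
&=(\Delta/q)\,(\langle mu\rangle+\langle\chi_\parallel u^2\rangle)
+2\Lambda\langle\chi_\parallel mu\rangle .
\end{align*}
Differentiating (\ref{Sk}) at its maximum gives
$d\Sigma/dq=\langle u^2\rangle/q^2-1/q+\Delta(\beta-\langle mu\rangle/q^2)-\Lambda$.
We use the first identity to replace the ratio in $\mu$ and the second to
eliminate $\langle\chi_\parallel u^2\rangle$. The result is
\beq
\mu=-\frac{2q^2}{\Delta}\,\frac{d\Sigma}{dq}.
\label{mu}
\eeq
At the maximum of $\Sigma(q)$ we recover the isolated zero eigenvalue of
Refs.~\cite{ABM,YM}. Where $\Sigma(q)$ decreases and $\Delta>0$, the solutions
are true minima. (For Ising spins the lifting of this zero mode was discussed
in Ref.~\cite{MLC}.)

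The stiffness follows from second order perturbation theory in $a$. Since
$\partial_a^2J_{ij}=-\ell_{ij}^2J_{ij}$ averages to $-J_{ij}$, we have
$N\rho=m^\dagger Jm-2(Km)\cdot M^{-1}Km$. The first term equals
$Nq(2\chi+\Delta)$. The vector $Km$ consists of $-fm/q$ and an independent
orthogonal part with variance $q$ per site. These contribute $Nf^2/\mu$ and
$Nq\chi$ to $(Km)\cdot M^{-1}Km$. For a typical state with given $P$ and $f$
we therefore obtain
\beq
\rho=q\Delta-2f^2/\mu .
\label{rho}
\eeq

To evaluate (\ref{Sk}) we use a shifted field $z=u-m\theta$, of the kind that
appears in the Bray-Moore integral. Here $\theta$ is a $k\times k$ matrix with
$Q\theta$ Hermitian, small enough for the map $u\to z$ to be invertible. Let
$B$ be the real $2k\times2k$ Jacobian matrix of $m\theta$ with respect to $u$,
and $I_z\geq0$ the relative entropy of the distribution of $z$ with respect to
$P_Q$. The shift changes the entropy by $\langle\ln\det(1-B)\rangle$ and lowers
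$\Tr Q^{-1}U$ by $2\Tr\theta(\chi+\Delta)-\Tr\theta^2$. Since
$\langle\tr B\rangle=2\chi\Tr\theta$, we obtain the exact identity
\beq
S_k=\tfrac12\Tr(\Delta-2\theta)^2-\Tr\theta^2
-\langle\ln\det(1-B)+\tr B\rangle-I_z .
\label{id}
\eeq
For one state it holds for any $\theta<1/\beta$ and reads
\beq
\Sigma=\tfrac12(\Delta-2\theta)^2-x\theta^2
+\langle\psi(\theta\chi_\parallel)+\psi(\theta\chi_\perp)\rangle-I_z,
\label{id1}
\eeq
where $\psi(v)=-\ln(1-v)-v-v^2/2$ has the sign of $v$. If $\Delta<0$, the
choice $\theta=\Delta/2$ shows that $\Sigma<0$ whenever $x\geq0$. No metastable
state therefore has $\Delta<0$, and with (\ref{rho}) this completes the
derivation of (\ref{allT}).

We now let $\tau\to0$, and first show that $\Sigma>0$ forces $q$, $x$ and
$\Delta$ to be small. The spectrum of $J$ ends at $2$, so $2\chi+\Delta\leq2$.
From $\chi_{\parallel,\perp}\leq\beta$ we have $x\geq1-\beta\chi$. Hence
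$v\equiv\beta\Delta/2\leq x+\tau$. Put $\theta=\Delta/2$ in (\ref{id1}) and use
\[
\psi(\theta\chi_{\parallel,\perp})\leq(\chi_{\parallel,\perp}/\beta)^2\psi(v),
\qquad \psi(v)\leq\frac{v^3}{3(1-v)} .
\]
Then $\Sigma>0$ requires either $v\geq1$ or $3x(1-v)<2v(1-x)$. In both cases
$x(1-x)\leq3\tau$. Values of $x$ close to $1$ are excluded, because
$\chi^2\leq1-x$ would then give $q\to1$, $|u|\to\infty$ and $\Delta\to\infty$.
Thus $x$ is $O(\tau)$, and by the same inequalities so are $\Delta$ and $q$.
Equation (\ref{id1}) now becomes
\beq
\Sigma=-\tfrac14x\Delta^2+\tfrac1{12}\Delta^3\,[1+O(\tau)]-I_z .
\label{S1}
\eeq
It shows that $x\leq\frac13\Delta[1+O(\tau)]$ and that $I_z=O(\Delta^3)$.

The field $z$ is thus nearly Gaussian. Indeed, by Talagrand's inequality
\cite{talagrand} it can be coupled to a variable distributed according to
$P_Q$ so that their mean square distance, in the metric $Q^{-1}$, is at most
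$I_z$. Averages may be calculated with $P_Q$, at the cost of errors
$O(\Delta^{3/2})$ in the relations that follow. We do this for both values of
$k$, choosing the phases of the states so that $Q$ is real. By (\ref{tap}),
$m$ is the sum of a part $z(\chi+\theta)$ linear in $z$ and a part
$-\frac12(|z^a|^2-2q)z^a$ uncorrelated with $z$. The covariance of the latter is
$D_{ab}=Q_{ab}^3/2$. The requirement that the covariance of $m$ be $Q$ then
gives, to leading order,
\beq
2\theta=1-\chi^2-Q^{-1}D .
\label{theta}
\eeq
Next, $dm=\alpha\,du+\eta\,du^*$ with $\alpha\approx\beta-|u|^2$,
$\langle\alpha\rangle=\chi$ and $\eta\approx-u^2/2$. The covariances of
$\alpha$ and $\eta$ are $Q_{ab}^2$ and $Q_{ab}^2/2$, so that
\beq
x_{ab}\equiv1-\tfrac12\langle\tr\hat\chi^a\hat\chi^b\rangle
=1-\chi^2-\tfrac32Q_{ab}^2 ,\qquad x_{aa}=x .
\label{xab}
\eeq

For one state, (\ref{theta}) and (\ref{xab}) with $\theta=\Delta/2$ give
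$\Delta=x+q^2$. Combined with $x\leq\Delta/3$ this means $x=O(q^2)$, and
(\ref{xab}) yields $q=\tau+O(\tau^2)$. Inserting $x=p\tau^2$ and
$\Delta=(1+p)\tau^2$ into (\ref{S1}) and dropping $I_z$, we find
\beq
\Sigma\leq\Sigma(p)=\frac{\tau^6}{12}(1+p)^2(1-2p)
=\frac{\tau^6}{12}(1-3p^2-2p^3),
\label{Sp}
\eeq
up to $O(\tau^7)$. The bound is reached. To see this, take $z$ exactly Gaussian
and adjust $\theta$ so that $\langle|m|^2\rangle=q$. Then $I_z=0$, $\theta$ is
given by (\ref{theta}), and (\ref{id1}) gives $\Sigma\geq\Sigma(p)$, because
its first term is non-negative. From (\ref{xab}) we have $dp/dq=2/\tau^2$, so
(\ref{mu}) becomes $\mu=2p\tau^4$. For every $0<p<1/2$ the solutions are
therefore true minima. For $f=O(\tau^4)$ the second term of (\ref{rho}) is
$O(\tau^4/p)$, and $\rho=(1+p)\tau^3$. We have obtained (\ref{main}) for the
mean number of states, and (\ref{jmax}) as an upper bound.

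It remains to show that the mean is not due to rare samples. Consider pairs of
states, each with the distribution (\ref{P}) for the same $p$, and with overlap
$Q_{12}=qr$. Put $y=r^2$. The matrix $\Delta$ is again small: it is bounded
above by $2(1-\chi)$ through the spectrum of $J$, and below by $1/\beta-\chi$
because $\hat\chi\leq\beta$. We expand (\ref{id}) with $\theta=\Delta/2$ to
third order in $B$:
\beq
S_2=-\tfrac14\sum_{ab}x_{ab}\Delta_{ab}\Delta_{ba}
+\tfrac1{12}\Tr\Delta^3-I_z .
\label{S2}
\eeq
As before, only nearly Gaussian $z$ can give $S_2\geq0$, so (\ref{theta}) and
(\ref{xab}) apply. The matrix $Q^{-1}D$ has diagonal elements $q^2(1+y)/2$ and
off-diagonal elements $-q^2r/2$; it remains finite as $r\to1$. Hence
\[
\Delta_{11}=\Delta_{22}=\tau^2\left(1+p-\frac y2\right),\qquad
\Delta_{12}=\Delta_{21}=\frac{\tau^2r}{2},\qquad
x_{12}=\tau^2\left[p+\frac32(1-y)\right].
\]
Substitution into (\ref{S2}) gives
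\beq
S_2(y)\leq2\Sigma(p)-\tau^6\left[\frac{5-4p^2}{16}\,y-\frac{y^2}{4}
+\frac{y^3}{48}\right].
\label{S2y}
\eeq
As a check, at $p=0$ and $y=1$ the right side equals $\Sigma(0)$, the entropy
of a single state.

Now require both states to carry the current $f$, with
$\sigma\equiv f^2/2\tau^2<\Sigma(p)$. By (\ref{ff}) this subtracts
$2\sigma/(1+y)$ from $S_2$. Relative to the square of the mean number of
states, the contribution of the overlap $y$ has the exponent
\begin{align}
S_2(y)-\frac{2\sigma}{1+y}-2[\Sigma(p)-\sigma]
&\leq S_2(y)-\frac{2\Sigma(p)}{1+y}\nonumber\\
&\leq-\frac{\tau^6\,y}{48(1+y)}
\left[(1-y)(7+10y-y^2+12p^2)+16p^3\right].
\label{key}
\end{align}
For $p>0$ this is strictly negative on the whole interval $0<y\leq1$. Higher
orders in $\tau$ cannot reverse the sign near $y=0$. By symmetry under a phase
rotation of one state, the product of two distributions (\ref{P}) is an exact
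stationary point with $S_2=2\Sigma$, so the corrections there are
$O(\tau^7y)$. The pairing of a state with itself contributes only
$e^{N(\Sigma-\sigma)}$. The second moment is thus dominated by orthogonal
states and equals the square of the first to exponential accuracy. The mean
number of states is then realized with a probability that is not exponentially
small, and by self-averaging it is the typical number.

This establishes (\ref{main}). Stable states with a given $p$ exist for all
\beq
|f|<\frac{\tau^4}{\sqrt6}\,(1+p)\sqrt{1-2p},
\label{fp}
\eeq
and the limit $p\to0$ gives (\ref{jmax}).

We finally connect these states with the dynamics. In our normalization, the
slow cooling equations \cite{FI} for the long time correlator
$C_{12}=C(t_1,t_2)$ and the anomalous response $G_{12}$ read, for $t_1\geq t_2$,
\begin{align}
&\left(\tfrac32C_{12}^2-\kappa_{12}\right)G_{12}
+\int_{t_2}^{t_1}G(t_1,t)G(t,t_2)\,dt=0,\label{G}\\
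&\left(\tfrac12C_{12}^2-\kappa_{12}\right)C_{12}+Y_{12}+Y_{21}=0 .\label{C}
\end{align}
Here $\kappa_{12}=\frac34(\tau_1^2+\tau_2^2)+\frac12(a_1-a_2)^2$,
$Y_{12}=\int_0^{t_1}G(t_1,t)C(t,t_2)\,dt$ and $C_{11}=\tau_1$. The current is
$f=2\int(a_1-a_2)C_{12}G_{12}\,dt_2$. Setting $t_2=t_1$ in (\ref{C}) we find
\beq
2\int C_{12}G_{12}\,dt_2=\tau_1^3 .
\label{sum1}
\eeq
The left side is the response of $f$ to a small change of $a_1$. The
penetration depth $\lambda_g$, derived in Ref.~\cite{FI} for cooling in a fixed
field, thus applies after {\em every} slow history. It corresponds to $p=0$ in
(\ref{main}).

A second sum rule involves $W=\int G_{12}Y_{12}\,dt_2$. Multiply (\ref{C}) by
$G_{12}$ and (\ref{G}) by $C_{12}$, subtract, and integrate over $t_2$. The
term with $Y_{21}$ cancels the convolution, leaving
$W=\int C_{12}^3G_{12}\,dt_2$. Now repeat this with the $t_1$ derivative of
(\ref{C}) multiplied by $G_{12}$, and (\ref{G}) multiplied by
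$\partial_{t_1}C_{12}$. The same cancellation occurs, and
$\int G_{12}\,\partial_{t_1}Y_{12}\,dt_2=\dot W/2$ because $C$ is symmetric.
With (\ref{sum1}) we get
\beq
\dot W=f\dot a+\tfrac32\tau^4\dot\tau .
\label{sum2}
\eeq
Assume that the solution is differentiable, that $CG\geq0$, and that the sample
has not been reheated, so that $|C_{12}|\leq\tau_1$. Then (\ref{sum1}) gives
$W\leq\tau^5/2$, and integrating (\ref{sum2}) from $T_g$ gives
\[
\int f\,da=W-\tfrac3{10}\tau^5\leq\tfrac15\tau^5 .
\]
In particular, no such solution can sustain a finite current under an unlimited
ramp. For a monotonic isothermal ramp, the first integral of the screening
equation in a half-space is $(\Delta H)^2/8\pi=nT_g\int f\,da$, with the
integral taken at the surface. This gives (\ref{Hc}).

Several questions remain outside this treatment. (i) We have shown that stable
states exist up to $j_{\max}$, but have not given a protocol that finds them.
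At the threshold of Ref.~\cite{FI} the entropy (\ref{main}) still has $95\%$ of
its maximal value, so that instability is not caused by a lack of states.
(ii) Far from $T_g$ we have only the upper bound (\ref{allT}), and (\ref{Hc})
is also only a bound. (iii) Spatial fluctuations of the order parameter and
thermal activation, which matter for short range couplings, are neglected.

For experiment, the useful property of (\ref{allT}) is that it needs no
knowledge of the history. In terms of the zero-current penetration depth of the
same class of states it reads $|j|\leq c\Phi_0/(8\pi^2\xi_0\lambda^2)$. At
$T=0$, where $q=1$, the published value $\Sigma=0.02328$ for the $XY$ glass
\cite{BM,YM} gives $|j|\leq0.216\,j_0$. Leylekian {\it et al.}
\cite{leylekian} used the result of Ref.~\cite{FI} to estimate the Josephson
energy of La$_{1.8}$Sr$_{0.2}$CuO$_4$ ceramics from a low temperature critical
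current. Within mean field theory, our inequality turns any such measurement
into a lower bound on $\xi_0nT_g$.

In conclusion, the largest current that a frustrated Josephson network can hold
is fixed by its configurational entropy. Near the transition it equals
$j_0\tau^4/\sqrt6$. The penetration depth of typical metastable states lies
between $\sqrt{2/3}\,\lambda_g$ and $\lambda_g$, and by (\ref{fp}) the states
that screen best have the smallest range of currents. The largest current is
carried by the marginal states, whose penetration depth is the one produced by
slow cooling.

\begin{thebibliography}{99}
\bibitem{FI} M. V. Feigelman and L. B. Ioffe, Phys. Rev. Lett. {\bf 74}, 3447
(1995); cond-mat/9405060.
\bibitem{vinokur} V. M. Vinokur, L. B. Ioffe, A. I. Larkin and M. V. Feigelman,
Sov. Phys. JETP {\bf 66}, 198 (1987).
\bibitem{SKZ} H. Sompolinsky, G. Kotliar and A. Zippelius, Phys. Rev. Lett.
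{\bf 52}, 392 (1984).
\bibitem{FLRT} Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Ann.
Phys. {\bf 397}, 1 (2018).
\bibitem{FLD} Y. V. Fyodorov and P. Le Doussal, Phys. Rev. E {\bf 101},
020101(R) (2020); arXiv:1908.09217.
\bibitem{TAP} D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag.
{\bf 35}, 593 (1977).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L469 (1980);
{\bf 14}, 2629 (1981).
\bibitem{YM} J. Yeo and M. A. Moore, Phys. Rev. Lett. {\bf 93}, 077201 (2004);
cond-mat/0404170.
\bibitem{subag} E. Subag, Ann. Probab. {\bf 45}, 3385 (2017).
\bibitem{derrida} B. Derrida, Phys. Rev. B {\bf 24}, 2613 (1981).
\bibitem{plefka} T. Plefka, J. Phys. A {\bf 15}, 1971 (1982).
\bibitem{ABM} T. Aspelmeier, A. J. Bray and M. A. Moore, Phys. Rev. Lett.
{\bf 92}, 087203 (2004).
\bibitem{MLC} M. M\"uller, L. Leuzzi and A. Crisanti, Phys. Rev. B {\bf 74},
134431 (2006).
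\bibitem{talagrand} M. Talagrand, Geom. Funct. Anal. {\bf 6}, 587 (1996).
\bibitem{leylekian} L. Leylekian, M. Ocio, L. A. Gurevich and M. V. Feigel'man,
cond-mat/9710253.
\end{thebibliography}
\end{document}
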